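\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{mainlemma}[theorem]{Lemma}
\newtheorem{mainprop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nbe}{\mathtt{ne}}
\newcommand{\br}{\mathtt{br}}
\newcommand{\rh}{\overline{\mathtt{h}}}
\newcommand{\vv}{\mathtt{v}}
\newcommand{\ai}{\alpha_{\infty}}

\title{The activity of 3-color excitable media\\ on arbitrary locally finite graphs}
\author{Claude}
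\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the vertices of a connected, locally finite graph independently with three colors, and run the cyclic cellular automaton or the Greenberg--Hastings model. The activity is the long-run rate at which a vertex is excited. Gravner, Lyu and Sivakoff estimated it on infinite trees and computed it on sufficiently regular ones. In this paper we determine it on every graph. The activity equals a deterministic constant unless a single cycle drives the system faster, and we identify this constant by an exact first moment formula. If the graph has finitely many cycles of each length, the constant is the larger of a path term and a cycle term. The cycle term is an explicit function of the growth rate of the number of cycles, however they overlap. The same function gives the asymptotic activity of every sequence of finite graphs whose girth tends to infinity.
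\end{abstract}

\section{Introduction}

In an excitable medium, each unit of a network fires when its neighbors prompt it, and the firings travel through the network as waves. Two standard discrete models are the Greenberg--Hastings model (GHM) \cite{GH} and the cyclic cellular automaton (CCA), which is the synchronous version of the particle system in \cite{BG}. With three colors, the state on a graph $G=(V,E)$ at time $t$ is a map $X_t:V\to\mathbb{Z}_3$. All vertices update together, and $X_{t+1}(x)$ is either $X_t(x)$ or $X_t(x)+1$. The color advances exactly when
\begin{align*}
\text{(CCA)}\qquad& \text{some neighbor of $x$ has color $X_t(x)+1$;}\\
\text{(GHM)}\qquad& \text{$X_t(x)\neq 0$, or some neighbor of $x$ has color $1$.}
\end{align*}

The classical results concern random initial colorings of lattices. On $\mathbb{Z}$, excitations become rare as time passes \cite{Fi,DS}. In higher dimensions, suitably colored cycles keep emitting waves forever \cite{FGG,DS}.

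Gravner, Lyu and Sivakoff \cite{GLS} expressed the number of excitations on any graph as a maximum of path integrals. Their main theorem \cite[Theorem 7]{GLS} is about infinite trees. It decides when the excitation rate, or activity, vanishes, bounds it by volume entropies, and evaluates it when the branching number equals the growth rate. The proof adapts the theory of tree-indexed walks of Lyons and Pemantle \cite{LP} and Benjamini and Peres \cite{BP}. For infinite graphs with cycles, \cite{GLS} gives a sufficient condition for positive activity, but not its value. Later work on regular trees treats more colors and higher thresholds \cite{BS}, and speeds of invariant processes \cite{GGH}.

Cycles cause two difficulties. Paths can separate and meet again, so their integrals no longer have the hierarchical correlations on which the tree arguments rely. Also, a walk can go around one favorable cycle many times, so cycles matter however far away they are. The second point leads to the problem of the best mean weight of a cycle under random weights. That problem has been studied in depth on the complete graph \cite{MW,DSW}, and a related threshold arises for cycle codes \cite{DZe}.

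In this paper we extend the main theorem of \cite{GLS} from trees to all locally finite graphs, and replace its estimates by an identity. The main step is a surgery that turns a favorable path or cycle into one with no shortcuts. Two such objects meet in few segments, and this makes a second moment bound sharp on the exponential scale.

Several of our tools come from elsewhere. Spread distributions are from the theory of expectation thresholds \cite{Ta2,FKNP}; its general theorems lose constant factors, which we cannot afford here. Boosting a weak second moment bound by concentration goes back to Frieze \cite{Fr}. Passing to the link of an extremal set is used as in \cite{ALWZ}. The formula for the cycle term rests on the high-temperature expansion of the Ising model.

\section{Statements of results}\label{sec:results}

Let $G=(V,E)$ be a simple, connected, locally finite graph with a root $o$. The colors $X_0(x)$ are independent with law $(p_0,p_1,p_2)$, where $q:=\min_i p_i>0$.

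For adjacent $x,y$ and the CCA, let $dX(x,y)\in\{-1,0,1\}$ be congruent to $X(y)-X(x)$ modulo 3. For the GHM, let $dX(x,y)$ be $1$ if $(X(x),X(y))=(0,1)$, be $-1$ if this pair is $(1,0)$, and be $0$ otherwise. A vertex $x$ is \emph{excited} at time $t$ if $dX_t(x,y)=1$ for some neighbor $y$. Let $\nbe_t(x)$ count its excitations before time $t$. For a walk $Q=(x_0,\dots,x_n)$, put
\[
|Q|=n,\qquad S(Q)=\sum_{i<n}dX_0(x_i,x_{i+1}),
\]
and call $S(Q)/|Q|$ its \emph{slope}. Paths and cycles are self-avoiding. Cycles carry an orientation when we integrate over them, but not when we count them. We start from the following result.

\begin{mainlemma}[{\cite[Lemma 1 and Corollary 2]{GLS}}]\label{key}
For either dynamics, $\nbe_t(x)$ is the maximum of $S(Q)$ over walks $Q$ from $x$ with $|Q|\le t$. The \emph{activity} $\alpha=\alpha(G)=\limsup_t \nbe_t(x)/t$ does not depend on $x$.
\end{mainlemma}

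The dynamics \emph{synchronizes weakly} if $\alpha=0$. For a disconnected graph, let $\alpha$ be the supremum over its components. Define the \emph{activity at infinity} by
\[
\ai=\inf\{\alpha(G-Z): Z\subset E \text{ finite}\}.
\]
By Lemma \ref{key}, $\alpha(G-Z)$ decreases as $Z$ grows. Hence $\ai$ is a tail variable and is almost surely constant. An elementary proposition reduces the study of $\alpha$ to this constant.

\begin{mainprop}\label{reduction}
For every initial coloring, the following hold.
\begin{description}
\item{(i)} $|\nbe_t^{\rm CCA}(x)-3\,\nbe_t^{\rm GHM}(x)|\le2$ for all $x$ and $t$. In particular, $\alpha_{\rm CCA}=3\alpha_{\rm GHM}$.
\item{(ii)} $\alpha=\max\{\ai,\ \sup_C S(C)/|C|\}$, where $C$ ranges over cycles. For each $\epsilon>0$, only finitely many cycles have slope above $\ai+\epsilon$.
\end{description}
\end{mainprop}

Part (i) answers \cite[Question 6.2]{GLS}. \emph{From now on we consider the CCA}; all activities are divided by three for the GHM. By part (ii), either $\alpha=\ai$ or $\alpha$ is the slope of one cycle.

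We now prepare the formula for $\ai$. Let $L$ be the set of $\ell$ such that $G$ has infinitely many cycles of length $\ell$, and put
\[
s(G)=\sup_{\ell\in L}\frac{3\lfloor \ell/3\rfloor}{\ell},\qquad s(G)=0\ \text{ if } L=\emptyset.
\]
Suppose that $L$ is finite. A cycle is \emph{short} if its length is at most $\ell_0=\max(L\cup\{0\})$. Lying on a common short cycle generates an equivalence relation on $E$, whose classes we call \emph{cells}. If $L=\emptyset$, the cells are the single edges. Lemma \ref{cells} shows that cells are finite, and that for some $D$ no cell contains a path longer than $D$.

The \emph{trace} of a path is the list $(K_1,x_1,K_2,\dots,x_{j-1},K_j)$ of the cells it goes through, together with the vertices $x_i$ at which it passes from one cell to another. Fix $m>D$. A \emph{block} $b$ is the trace of a path of length $m$. A \emph{marked block} is a pair $(b,u)$ with $u\in[-m,m]$ an integer. For a block $b$ and a finite set $F$ of marked blocks, put
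\[
W_b=\max\{S(Q): Q\text{ is a path of length $m$ with trace } b\},\qquad
\pi(F)=\prod_{(b,u)\in F}\PP(W_b\ge u).
\]

Let $\cP_n$ consist of the paths of length $n$ from $o$ and all cycles of length $n$, the latter with a starting point and an orientation. This set is finite for $n>\ell_0$. For $n>m$, cut $P\in\cP_n$ into consecutive \emph{pieces} $Q_1,\dots,Q_{\lfloor n/m\rfloor}$ of length $m$ and a remainder. Their traces $b_j$ are distinct, since $b_j$ lists an interior vertex of $Q_j$. To \emph{mark} $P$ is to choose marks $u_j$, which gives a set $\cB=\{(b_j,u_j)\}$ of marked blocks.

We write $\bP$ and $\bE$ for laws of random paths, to distinguish them from the law $\PP$ of the coloring. A random marked path or cycle is \emph{spread} if
\begin{equation}\label{spread}
\bP(F\subset\cB)\le\pi(F)\qquad\text{for every finite set $F$ of marked blocks.}
\end{equation}
For infinite $G$, define
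\[
A_m=\limsup_{n\to\infty}\frac1n\max\ \bE\sum_j u_j,
\]
where the maximum is over spread random marked members of $\cP_n$. This maximum is a finite linear program. The coloring enters it only through the laws of the individual variables $W_b$, and not through their correlations.

Finally we recall two notions for a rooted tree $\Gamma$. If $a(n,n')$ counts the vertices at level $n$ that have a descendant at level $n'$, the reduced volume entropy of \cite{GLS} is
\[
\rh(\Gamma)=\lim_{\rho\downarrow1}\limsup_{n\to\infty}\frac1n\log a(n,\lfloor \rho n\rfloor).
\]
The branching number $\br(\Gamma)$ is the supremum of those $\lambda$ for which some random ray visits each vertex at level $n$ with probability $O(\lambda^{-n})$; see \cite{Ly}. Our main theorem is the following.

\begin{theorem}\label{main}
Let $G$ be an infinite, connected, locally finite graph.
\begin{description}
\item{(i)} Weak synchronization has positive probability if and only if $G$ has finitely many cycles and $\rh(\Gamma)=0$ for a spanning tree $\Gamma$. It has probability one if and only if, in addition, $G$ is a tree.
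\item{(ii)} If $L$ is infinite, then $\alpha=\ai=1$ almost surely.
\item{(iii)} If $L$ is finite, then almost surely
\[
\ai=\lim_{m\to\infty}\max\{s(G),A_m\}.
\]
The error at stage $m$ is $O(\sqrt{(\log m)/m})$, with a constant depending only on $D$ and $q$.
\end{description}
\end{theorem}

The answer simplifies when $L=\emptyset$. Following \cite{GLS}, for $t\ge0$ let $e^{\Lambda(t)}$ be the largest root of
\[
x^3-x^2=p_0p_1p_2\,(e^{3t}+e^{-3t}-2),
\]
and let $\Lambda^*(y)=\sup_{t\ge0}\{ty-\Lambda(t)\}$. This convex function vanishes for $y\le0$. It is continuous and strictly increasing on $[0,1]$, and $\Lambda^*(1)=-\frac13\log(p_0p_1p_2)$. Its inverse
\[
\varphi(c)=\max\{y\in[0,1]:\Lambda^*(y)\le c\},\qquad 0\le c\le\infty,
\]
is continuous and concave, with $\varphi(0)=0$. Define the \emph{cycle entropy}
\[
\gamma=\limsup_{n\to\infty}\frac1n\log^+\#\{\text{cycles of length $n$ in } G\}.
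\]
Consider also a random path $P$ with random edge weights $c_e\ge0$, and write $c(F)=\sum_{e\in F}c_e$. Call the pair \emph{admissible} if
\[
\bE\big[e^{c(F)};\,F\subset E(P)\big]\le1\qquad\text{for every finite } F\subset E.
\]
With the inner supremum over admissible paths of length $n$ from $x$, put
\[
\vv(G)=\sup_{x\in V}\ \limsup_{n\to\infty}\ \frac1n\sup\ \bE\sum_{e\in E(P)}\varphi(c_e).
\]
Let $\cT$ be the tree of finite paths from $o$, ordered by extension.

\begin{theorem}\label{sparse}
Suppose that $G$ is infinite and has finitely many cycles of each length. Then the following hold almost surely.
\begin{description}
\item{(i)} If $G$ has infinitely many cycles, then $\limsup_{|C|\to\infty}S(C)/|C|=\varphi(\gamma)$.
\item{(ii)} $\ai=\max\{\varphi(\gamma),\vv(G)\}$. In particular, $\ai$ depends on the color densities only through $p_0p_1p_2$.
\item{(iii)} $\varphi(\max\{\gamma,\log\br(\cT)\})\le\ai\le\varphi(\max\{\gamma,\rh(\cT)\})$. The two bounds agree if $\log\br(\cT)=\rh(\cT)$ or $\gamma\ge\rh(\cT)$.
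\end{description}
\end{theorem}

Part (i) comes from a statement about finite graphs, which needs no assumption on degrees, symmetry, expansion or connectivity.

\begin{theorem}\label{finite}
Let $H_1,H_2,\dots$ be finite graphs, each containing a cycle, whose girths tend to infinity. Define $c(H_j)\ge0$ by
\[
\sum_{\text{cycles } C\subset H_j}e^{-c(H_j)|C|}=1 .
\]
Then $\alpha(H_j)-\varphi(c(H_j))\to0$ in probability.
\end{theorem}

\begin{remark}
If $G$ is a tree, then $\gamma=0$, $\cT=G$ and $\alpha=\ai$. Theorem \ref{sparse}(iii) then recovers parts (iii) and (iv) of \cite[Theorem 7]{GLS}. Theorem \ref{main}(i) extends part (i) of that theorem and uses it in the proof. Our other results do not rely on that theorem.
\end{remark}

Section \ref{sec:cells} proves Proposition \ref{reduction} and describes the cells. Section \ref{sec:straight} contains the surgery and the second moment argument. Theorem \ref{main} is proved in Section \ref{sec:general}, and Theorems \ref{sparse} and \ref{finite} in Section \ref{sec:sparse}.

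\section{Decomposition into paths, cycles and cells}\label{sec:cells}

Loop erasure splits a walk from $x$ into a path from $x$, some cycles, and some back-and-forth steps. The last contribute nothing to $S$. In particular, a closed walk of slope $y>0$ contains a cycle of slope at least $y$. Conversely, winding around a cycle shows that its slope is at most $\alpha$.

\begin{lemma}\label{limsup}
$\ai$ is the infimum of those $w>0$ for which all but finitely many cycles and paths from $o$ have slope at most $w$.
\end{lemma}

\begin{proof}
Let $w$ have this property. Then $S(P)-w|P|$ is bounded above over paths from $o$. The same is true over paths from any fixed $x$. To see this, fix a path $J$ from $o$ to $x$. The visits to $J$ cut a path from $x$ into at most $|J|+1$ subpaths. Each of them, with its last edge removed, extends backwards along $J$ to a path from $o$.

Let $Z$ contain an edge of every cycle of slope above $w$. By loop erasure, $S(Q)-w|Q|$ is bounded above over walks from $x$ in $G-Z$. Thus $\ai\le\alpha(G-Z)\le w$.

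Conversely, let $Z$ be finite and $w>w'>\alpha(G-Z)$. By Lemma \ref{key}, $S(Q)-w'|Q|$ is bounded above over walks in $G-Z$ that start at $o$ or at an endpoint of an edge of $Z$. Deleting $Z$ cuts a path from $o$, or a cycle meeting $Z$, into at most $|Z|+1$ such walks. So those of slope above $w$ have bounded length, and by local finiteness there are finitely many. Cycles in $G-Z$ have slope at most $\alpha(G-Z)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{reduction}]
Put $f(0)=2$, $f(1)=0$, $f(2)=1$. Checking the three pairs of distinct colors gives
\[
d_{\rm CCA}X(x,y)-3\,d_{\rm GHM}X(x,y)=f(X(y))-f(X(x)).
\]
The right side telescopes along a walk, so (i) follows from Lemma \ref{key}.

In (ii), the inequality $\ge$ is clear, and the second sentence follows from Lemma \ref{limsup}. If $w$ exceeds $\ai$ and all cycle slopes, the proof of that lemma applies with $Z=\emptyset$ and gives $\alpha\le w$.
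\end{proof}

Suppose that $L$ is finite. The \emph{incidence graph} $\widehat G$ is the bipartite graph in which each cell is joined to the vertices that it contains. The trace of a path is a trail in $\widehat G$, that is, a walk without repeated edges. In the same way, a cycle not contained in one cell has a trace, which is a closed trail.

\begin{lemma}\label{cells}
The cells are finite and connected, and for some $D$ no cell contains a path longer than $D$. The graph $\widehat G$ has finitely many cycles of each length.
\end{lemma}

\begin{proof}
If $L=\emptyset$, then $D=1$ and $\widehat G$ is the subdivision of $G$. So assume $\ell_0\ge3$, and put $\ell_1=(\ell_0+1)^2$. Cells are connected by definition. Call an edge \emph{remote} if no cycle with length in $(\ell_0,\ell_1]$ comes within distance $\ell_1$ of it. All but finitely many edges are remote, so it suffices to bound the cell of a remote edge $e$.

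Suppose that a short cycle through $e$ shares an edge with another short cycle. Their union is 2-connected and has fewer than $2\ell_0$ edges. Each of its edges therefore lies with $e$ on a cycle of length less than $2\ell_0$, and this cycle must be short. Hence every other edge in the cell of $e$ lies on a short cycle through $e$. The cell is thus finite, with diameter at most $\ell_0$.

Suppose that this cell contains a path $Q$ of length $\ell_0^2+1$. Join the ends of $Q$ by a path $Q'$ in the cell with $|Q'|\le\ell_0$. The vertices of $Q'$ cut $Q$ into at most $\ell_0$ subpaths, one of which is longer than $\ell_0$. Together with a part of $Q'$, it forms a cycle with length in $(\ell_0,\ell_1]$. This contradiction proves the first assertion. In particular, $\widehat G$ is locally finite.

Now take a cycle of $\widehat G$ through $j$ cells. We claim that their union contains a cycle of $G$, of length at most $jD$, which uses more than one cell. If two of the cells share two vertices, take a shortest path in the first that joins distinct vertices of the second, and close it up in the second. Otherwise take a shortest cycle of $\widehat G$ that uses only the given cells. By minimality, its cells intersect only at the vertices joining consecutive ones, so paths across them concatenate to a cycle of $G$.

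A cycle using more than one cell is not short, and only finitely many such cycles have length at most $jD$. So every cycle of length $2j$ in $\widehat G$ meets a fixed finite set of cells. Local finiteness completes the proof.
\end{proof}

We will use two inequalities for product measures. The first is the van den Berg--Kesten--Reimer inequality \cite{Re}. Given finitely many events that depend on finitely many colors, the probability that they are forced by the colors on pairwise disjoint vertex sets is at most the product of their probabilities.

The second is a standard form of Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta1}. Let $f$ depend on finitely many colors. Suppose that for each coloring $X$ there is a set $I$ of at most $N$ vertices such that $f(X')\ge f(X)-4\,\#\{x\in I:X'(x)\ne X(x)\}$ for all $X'$. Then
\begin{equation}\label{tal}
\PP(f\le a)\,\PP(f\ge a+t)\le e^{-t^2/(64N)}\qquad(a\in\mathbb{R},\ t\ge0).
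\end{equation}
The constant 4 appears because recoloring one vertex changes the integral over a path or cycle by at most 4.

\section{Straightening of spread paths and cycles}\label{sec:straight}

In this section we show that the marks of a spread random path can nearly be attained by the actual coloring. It is useful to relax \eqref{spread}. For $\eta\ge0$, call a random marked path or cycle \emph{$\eta$-spread} if
\[
\bP(F\subset\cB)\le e^{\eta m|F|}\pi(F)\qquad\text{for all } F,
\]
and put $\delta=\sqrt{\eta+(\log m)/m}$. All random paths and tracks in this section take finitely many values.

We assume that $L$ is finite. The graph $G$ may be finite, in which case it need not be connected. Implied constants depend only on $D$ and $q$, and $m$ is larger than such a constant. Let $Z$ be a finite union of cells, let $H=G-Z$, and let $\widehat H$ be $\widehat G$ with these cells deleted. We assume that
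\begin{equation}\label{girth}
\widehat H\text{ has no cycle of length less than } m^4.
\end{equation}
By Lemma \ref{cells}, this holds for all sufficiently large $Z$. Let $Y$ consist of $o$ and the endpoints of the edges of $Z$.

A \emph{track} is a pair $(R,\cB)$, where $R$ is a trail in $\widehat H$ and $\cB$ is a set of marked blocks that are edge-disjoint subtrails of $R$. A track is either \emph{closed}, with $R$ a closed trail of positive length, or \emph{open}. The trail of an open track starts at a cell meeting $Y$ and ends at a cell.

Fix $v\in[0,1]$. Let $k=|\cB|$, and let $U$ be the number of edges of $R$ outside the blocks. The \emph{surplus} of the track is
\[
\sigma=\sum_{(b,u)\in\cB}(u-vm)-\sqrt m\,U .
\]
Marks are at most $m$, and blocks have fewer than $2m$ edges. So $\sigma>0$ implies
\begin{equation}\label{positive}
\sum_{(b,u)\in\cB}u>vmk,\qquad \sigma\le mk,\qquad U<\sqrt m\,k,\qquad |R|\le3mk .
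\end{equation}

\begin{lemma}\label{realize}
Suppose that a track with $k$ blocks has positive surplus and $\sum_{(b,u)\in\cB}W_b\ge ymk$. Then $H$ contains a walk of length at least $mk$ and slope at least $y-2D/\sqrt m$. The walk is closed if the track is closed, and starts in $Y$ otherwise.
\end{lemma}

\begin{proof}
For each block choose a path attaining $W_b$. Join these paths in order through the cells of $R$, starting from $Y$ in the open case. A gap of $2j$ edges of $R$ involves $j+1$ cells, and each is crossed in at most $D$ steps. The connections thus have total length $\ell\le D(k+U/2)\le D\sqrt m\,k$. Since $y\le1$, the resulting walk $Q$ satisfies $S(Q)-y|Q|\ge-2\ell$.
\end{proof}

Put $r=m^2+4$. An \emph{ear} of $R$ is a path of positive length in $\widehat H$ that has both ends on $R$, but no edge or interior vertex in $R$. Call $R$, or a track on $R$, \emph{straight} if $R$ is a path or cycle with no ear of length at most $r$. In that case,
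\begin{equation}\label{convex}
\text{every path of length at most $r$ with both ends on $R$ is contained in $R$.}
\end{equation}

\begin{lemma}\label{surgery}
Let $P\in\cP_n$ be marked and have $z$ edges in $Z$. Suppose that $n\ge m^3(z+1)$ and $\sum_ju_j\ge(v+4/\sqrt m)n$. Then there is a straight track with positive surplus and $k\ge m$ marked blocks, all of which are marked blocks of $P$. If it is open, then
\begin{equation}\label{long}
k\ge\frac{n}{2m^{3/2}(z+1)}.
\end{equation}
If $P$ is a cycle in $H$, the track is closed.
\end{lemma}

\begin{proof}
Delete the edges of $Z$ from $P$, discard the pieces containing them, and take traces. This gives one closed track if $P$ is a cycle in $H$, and at most $z+1$ open tracks otherwise. Their total length is at most $2n$. At most $n/m+m(z+1)$ vertices of $P$ are not interior to a retained piece, and each accounts for at most two edges outside the blocks. So the total surplus is at least
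\[
\frac{4n}{\sqrt m}-mz-2\sqrt m\Big(\frac nm+m(z+1)\Big)\ge\frac n{\sqrt m}.
\]

As long as some track is not straight, apply one of the following operations to it.
\begin{description}
\item{1.} If its trail repeats a vertex, other than by the final return of a closed track, split off the closed subtrail between two visits.
\item{2.} Otherwise it has an ear of length at most $r$. Take an arc of the trail between the ends of the ear. Form a closed track from this arc and the ear, and replace the arc by the ear in the old trail.
\end{description}
In either case the old arcs keep their orientation. We discard the blocks that are cut, of which there are at most two, and keep the others.

Each operation adds one closed track, and preserves the open tracks' number and ends. It increases the total length by at most $2r$. It decreases the total surplus by at most
\[
2(m+2m^{3/2})+2r\sqrt m\le3m^{5/2}.
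\]
By \eqref{girth}, closed trails have length at least $m^4$. After $N$ operations we therefore have $Nm^4\le2n+2rN$, and so $N\le3n/m^4$. Hence the process stops, and the total surplus is then at least
\[
\frac{n}{\sqrt m}-\frac{9n}{m^{3/2}}\ge\frac{n}{2\sqrt m}.
\]

If some closed track has positive surplus, choose it; \eqref{positive} gives $k\ge m^3/3$. Otherwise some open track has surplus at least $n/(2\sqrt m(z+1))$. Then \eqref{positive} gives \eqref{long}, and hence $k\ge m$.
\end{proof}

In the next two lemmas, $(R,\cB)$ is a random straight track with positive surplus and a fixed number $k\ge m$ of blocks. We assume that
\begin{equation}\label{trackspread}
\bP(F\subset\cB)\le e^{\eta mk}\pi(F)\qquad\text{for all } F.
\end{equation}

\begin{lemma}\label{overlap}
Let $R_0$ be a fixed straight trail with $|R_0|\le3mk$. Let $T\subset\cB$ consist of the marked blocks that come within distance $2$ of $R_0$ in $\widehat H$. Then
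\[
\bE\,[1/\pi(T)]\le e^{O(\delta^2)mk}.
\]
\end{lemma}

\begin{proof}
Let $T_1$ consist of the members of $T$ that are subpaths of $R_0$, in either direction, and let $T_2=T\setminus T_1$. Call an edge \emph{grazing} if it is not in $R_0$ but has an endpoint within distance 2 of $R_0$. Each block in $T_2$ contains a grazing edge.

We claim that a subpath $J$ of $R$ with $|J|\le m^2$ has at most six grazing edges. Let $x$ and $x'$ be the first and last vertices of $J$ within distance 2 of $R_0$, if there are any. Join each of them to $R_0$ by a path of length at most 2. The union of these two paths and $J$ is a tree, by \eqref{girth}. In this tree, the path between the two landing points lies in $R_0$, by \eqref{convex}. So at most four edges of $J$ between $x$ and $x'$ lie outside $R_0$. The only other edges of $J$ that can be grazing are the one before $x$ and the one after $x'$. This proves the claim.

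It follows that $|T_2|\le6\lceil3k/m\rceil\le24k/m$. If $\PP(W_b\ge u)$ is positive, it is at least $q^{m+1}$, because the event can be forced by coloring one path. By \eqref{trackspread}, only such marked blocks occur. Hence $1/\pi(T_2)\le q^{-48k}$.

At most $48m^3k$ marked blocks are subpaths of $R_0$: one chooses a starting point, a direction, a length and a mark. Since $|T_1|\le k$, the set $T_1$ has at most $(48em^3)^k$ possible values. By \eqref{trackspread}, each value contributes at most $e^{\eta mk}$ to $\bE[1/\pi(T_1)]$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{second}
With $\PP$-probability at least $1-e^{-k}$, some track in the support of $\bP$ satisfies
\[
\sum_{(b,u)\in\cB}W_b\ge(v-O(\delta))mk .
\]
\end{lemma}

\begin{proof}
The \emph{core} of a block $(K_1,x_1,\dots,K_j)$ is the set of vertices of $K_2,\dots,K_{j-1}$. On a straight track, such inner cells of different blocks are at distance at least 4 along the trail. By \eqref{convex} they share no vertex, so the cores are disjoint.

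Let $W_b^\circ$ be the maximum of $W_b$ over colorings that agree with $X_0$ on the core of $b$. A path with trace $b$ has at most $2D$ edges with an endpoint outside the core. Therefore
\[
W_b\le W_b^\circ\le W_b+4D .
\]
Let $E_\cB$ be the intersection of the events $\{W_b^\circ\ge u\}$ over $(b,u)\in\cB$. These events are independent, and each has probability at least $\PP(W_b\ge u)>0$.

The function $\xi=\bE[\mathbf{1}_{E_\cB}/\PP(E_\cB)]$ of the coloring has mean 1. Take two tracks $(R_0,\cB_0)$ and $(R,\cB)$ in the support, and define $T$ as in Lemma \ref{overlap}. The cores of the blocks in $\cB\setminus T$ meet no cell of $R_0$. Thus
\[
\frac{\PP(E_{\cB_0}\cap E_\cB)}{\PP(E_{\cB_0})\,\PP(E_\cB)}\le\prod_{(b,u)\in T}\frac1{\PP(W_b^\circ\ge u)}\le\frac1{\pi(T)}.
\]
Lemma \ref{overlap} gives $\EE\xi^2\le e^{O(\delta^2)mk}$. By the Cauchy--Schwarz inequality, $\PP(\xi>0)\ge e^{-O(\delta^2)mk}$.

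Let $f$ be the maximum of $\sum_{(b,u)\in\cB}W_b^\circ$ over the support. By \eqref{positive}, $\xi>0$ implies $f\ge vmk$. To apply \eqref{tal}, take a maximizing track and, for each of its blocks, a path attaining $W_b^\circ$. Let $I$ consist of the vertices of these paths that lie in the respective cores. The cores are disjoint, so the hypothesis of \eqref{tal} holds with $N=2mk$. We obtain
\[
\PP(f\le vmk-t)\le\exp\Big(-\frac{t^2}{128mk}+O(\delta^2)mk\Big).
\]
This is at most $e^{-k}$ for some $t=O(\delta)mk$. Replacing $W_b^\circ$ by $W_b$ costs at most $4Dk=O(\delta)mk$.
\end{proof}

We can now prove the lower bound used in all three theorems.

\begin{proposition}\label{lower}
Let $w\le1$.
\begin{description}
\item{(i)} Suppose that $G$ is finite, with girth at least $m^4$, and has an $\eta$-spread random marked cycle $P$ that always satisfies $\sum_ju_j\ge w|P|$. Then, with probability at least $1-e^{-m}$, some cycle has slope at least $w-O(\delta)$.
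\item{(ii)} Suppose that $G$ is infinite and has $\eta$-spread random marked members of $\cP_n$ with $\limsup_n n^{-1}\bE\sum_ju_j\ge w$. Then $\ai\ge w-O(\delta)$ almost surely.
\end{description}
\end{proposition}

\begin{proof}
Put $v=w-2/m-4/\sqrt m$. We may assume $v\ge0$, since $\ai\ge0$ and every cycle has an orientation of nonnegative slope.

For (i), take $Z=\emptyset$ and apply Lemma \ref{surgery} to each value of $P$. This gives a random closed straight track. Its marked blocks are among those of $P$, so it is still $\eta$-spread. Since $\sum_{k\ge2}k^{-2}<1$, its number of blocks takes some value $k\ge m$ with probability at least $k^{-2}\ge e^{-k}$. After conditioning on this value, \eqref{trackspread} holds with $\eta+1/m$ in place of $\eta$. Now apply Lemma \ref{second}, Lemma \ref{realize} and loop erasure.

For (ii), fix $Z$ satisfying \eqref{girth}. For infinitely many $n$ we have $\bE\sum_ju_j\ge(w-1/m)n$. Since $\sum_ju_j\le n$, the event $\sum_ju_j\ge(w-2/m)n$ then has probability at least $1/m$. Conditioning on it increases $\eta$ by at most $(\log m)/m$.

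For large such $n$, straighten and condition on $k$ as in (i). By Lemmas \ref{second} and \ref{realize}, with probability at least $1/2$ the graph $H$ contains a walk of slope at least $w-O(\delta)$ of one of two kinds. Either it is closed, or it starts in the finite set $Y$ and, by \eqref{long}, has length at least $n/(2\sqrt m(|Z|+1))$. With probability at least $1/2$ this happens for infinitely many $n$, and then $\alpha(G-Z)\ge w-O(\delta)$.

The implied constant does not depend on $Z$. Letting $Z$ increase to $E$ gives $\PP(\ai\ge w-O(\delta))\ge1/2$. This suffices, because $\ai$ is almost surely constant.
\end{proof}

\section{On arbitrary infinite graphs}\label{sec:general}

For the upper bound, we show that the law of an optimal path is itself spread. Let $G$ be infinite and $L$ finite, and put $M_n=\max_{P\in\cP_n}S(P)$ for $n>\ell_0$. By \eqref{tal} with $N=n+1$ and the Borel--Cantelli lemma,
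\begin{equation}\label{conc}
(M_n-\EE M_n)/n\to0\qquad\text{almost surely.}
\end{equation}

\begin{lemma}\label{optimizer}
Let $P_n\in\cP_n$ attain $M_n$, with ties broken by a fixed rule. Give its piece $Q_j$ the mark $u_j=\max\{S(Q_j)-2,-m\}$. Then $P_n$ is spread, $W_{b_j}\ge u_j$ for all $j$, and
\[
\sum_ju_j\ge M_n-2n/m-m.
\]
\end{lemma}

\begin{proof}
The colors of the first $m$ vertices of $Q_j$ force $W_{b_j}\ge u_j$, and these vertex sets are disjoint for different $j$. So when $F\subset\cB$, the events $\{W_b\ge u\}$ with $(b,u)\in F$ occur disjointly. The van den Berg--Kesten--Reimer inequality gives \eqref{spread}. For the last claim, we lose at most 2 on each piece and less than $m$ on the remainder.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $\ell\in L$, local finiteness gives infinitely many vertex-disjoint cycles of length $\ell$. Independently, each has integral $3\lfloor\ell/3\rfloor$ with probability at least $q^\ell$. Lemma \ref{limsup} then gives $\ai\ge s(G)$ almost surely. If $L$ is infinite, then $s(G)=1$, which proves (ii).

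Let $L$ be finite. Proposition \ref{lower}(ii) with $\eta=0$ gives $\ai\ge A_m-O(\sqrt{(\log m)/m})$. For the other direction, note that the integral over a cycle is a multiple of 3. So all but finitely many short cycles have slope at most $s(G)$. By Lemma \ref{limsup}, \eqref{conc} and Lemma \ref{optimizer},
\begin{equation}\label{upper}
\ai\le\max\Big\{s(G),\ \limsup_n\frac{\EE M_n}n\Big\}\le\max\{s(G),A_m\}+\frac2m .
\end{equation}
This proves (iii).

For (i), let $\mathcal I$ be the event that all cycles have integral zero. By Proposition \ref{reduction}, $\alpha=0$ if and only if $\ai=0$ and $\mathcal I$ occurs.

Suppose that $G$ has infinitely many cycles, and let $V_0\subset V$ be finite. Some cycle has a vertex at distance at least 2 from $V_0$, and hence two consecutive vertices outside $V_0$. Given all other colors, the integral over the three cycle edges at these two vertices can take two different values. Indeed, if the outer colors agree, the increments can be $(0,0,0)$ or $(1,1,1)$. If they differ by $\pm1$, the increments can be $(\pm1,0,0)$ or $(\mp1,\mp1,0)$. So the conditional probability of $\mathcal I$ given the colors on $V_0$ is at most $1-q^2$. By L\'evy's zero-one law, $\PP(\mathcal I)=0$.

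If $G$ has finitely many cycles, then $\PP(\mathcal I)>0$, and $\PP(\mathcal I)=1$ exactly when $G$ is a tree. Any spanning tree $\Gamma$ omits finitely many edges, so $\ai(G)=\ai(\Gamma)=\alpha(\Gamma)$. By \cite[Theorem 7(i)]{GLS}, this vanishes if and only if $\rh(\Gamma)=0$.
\end{proof}

\section{On graphs with finitely many cycles of each length}\label{sec:sparse}

Now $L=\emptyset$. Cells are edges, $D=1$, and a block is simply a path of length $m$. Let $S_n$ be the integral over a fixed path of length $n$. Then
\begin{equation}\label{ld}
\PP(S_n\ge yn)=e^{-n\Lambda^*(y)+o(n)}\qquad\text{uniformly in } y\in[-1,1].
\end{equation}
For fixed $y<1$, this is the large deviation principle for finite Markov chains \cite[Theorem 3.1.2]{DZ}, with the rate function computed in \cite[Section 5]{GLS}. For $y=1$, the probability is within a constant factor of $(p_0p_1p_2)^{n/3}$. The convergence is uniform because the left side is monotone in $y$ and $\Lambda^*$ is continuous on $[-1,1]$.

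By deleting an edge, we get the upper bound in \eqref{ld} for cycles as well. We also get a sequence $\eta_m\to0$ such that, for all $F$,
\begin{equation}\label{pi}
\Big|\log\pi(F)+\sum_{(b,u)\in F}m\Lambda^*(u/m)\Big|\le\eta_m m|F| .
\end{equation}

To construct spread distributions we use a classical inequality. It says that Ising correlations are at most 1; compare the coset inequality of Sullivan \cite{Su}. For a finite edge set $J$, let $\partial J$ be the set of vertices of odd degree in $J$.

\begin{lemma}\label{ising}
In any graph, for every $c\ge0$ and every finite vertex set $V_0$,
\[
\sum_{J:\ \partial J=V_0}e^{-c|J|}\le\exp\Big(\sum_Ce^{-c|C|}\Big).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the graph is finite. With independent uniform signs $\epsilon_x$, the left side is the expectation of
\[
\prod_{x\in V_0}\epsilon_x\prod_{xy\in E}(1+e^{-c}\epsilon_x\epsilon_y).
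\]
The second product is nonnegative, so the expectation is largest for $V_0=\emptyset$. A set with $\partial J=\emptyset$ is an edge-disjoint union of cycles. So in that case the sum is at most $\prod_C(1+e^{-c|C|})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{finite}]
Write $H=H_j$ and $c=c(H_j)$, and let $g$ be the girth. By Proposition \ref{reduction}, $\alpha(H)$ is the largest slope of a cycle.

Fix $\epsilon>0$. If $\varphi(c)+\epsilon\le1$, convexity gives $\Lambda^*(\varphi(c)+\epsilon)\ge c+\Lambda^*(\epsilon)$. For large $g$, a union bound then gives
\[
\PP\big(\alpha(H)\ge\varphi(c)+\epsilon\big)\le2\sum_Ce^{-(c+\Lambda^*(\epsilon)/2)|C|}\le2e^{-g\Lambda^*(\epsilon)/2}.
\]
If $\varphi(c)+\epsilon>1$, this probability is zero.

For the lower bound, let $P$ equal the cycle $C$ with probability $e^{-c|C|}$, oriented and started by a fixed rule. If an edge set $F$ is contained in $C$, then $\partial(E(C)\setminus F)=\partial F$. So Lemma \ref{ising} gives
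\[
\bP(F\subset E(P))\le e^{-c|F|}\sum_{J:\ \partial J=\partial F}e^{-c|J|}\le e^{1-c|F|}.
\]
Take $m=\lfloor g^{1/4}\rfloor$, and give every piece the mark $u=\lfloor m\varphi(c)\rfloor$. Since $\Lambda^*(u/m)\le c$, \eqref{pi} shows that $P$ is $(\eta_m+1/m)$-spread. Its marks sum to at least $(\varphi(c)-2/m)|P|$. Proposition \ref{lower}(i) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sparse}]
\emph{Part (i).} If $\varphi(\gamma)<y\le1$, then $\Lambda^*(y)>\gamma$. By \eqref{ld} and the Borel--Cantelli lemma, only finitely many cycles have slope at least $y$. This is the upper bound.

The lower bound is trivial if $\gamma=0$. Otherwise take $0<c<\gamma$, so that $\sum_Ce^{-c|C|}=\infty$. Given $g$, choose a finite $Z$ such that $H=G-Z$ has no cycle shorter than $g$. Sort the cycles of $G$ by their intersection with $Z$, and apply Lemma \ref{ising} in $H$. This gives
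\[
\sum_{C\subset G}e^{-c|C|}\le2^{|Z|}\exp\Big(\sum_{C\subset H}e^{-c|C|}\Big).
\]
So the sum on the right diverges, and some finite $H'\subset H$ has $c(H')>c$. Fix $\epsilon>0$. By Theorem \ref{finite}, the probability that $G$ has a cycle of length at least $g$ and slope at least $\varphi(c)-\epsilon$ tends to 1 as $g\to\infty$. These events decrease in $g$, so each has probability 1. This proves (i). By Lemma \ref{limsup}, it also shows that $\ai\ge\varphi(\gamma)$.

\medskip
\emph{Part (ii), lower bound.} Take an admissible path of length $n$ from $x$. Since $\ai$ does not depend on the root, we may let $o=x$. Mark the pieces by $u_j=\lfloor m\varphi(c(Q_j)/m)\rfloor$, where $c(Q_j)$ is the weight of $Q_j$. Then $c(Q_j)\ge m\Lambda^*(u_j/m)$. Admissibility and Markov's inequality give
\[
\bP(F\subset\cB)\le\prod_{(b,u)\in F}e^{-m\Lambda^*(u/m)},
\]
so the path is $\eta_m$-spread by \eqref{pi}. By concavity, $\sum_ju_j\ge\sum_e\varphi(c_e)-n/m-m$. Applying Proposition \ref{lower}(ii) and letting $m\to\infty$, we get $\ai\ge\vv(G)$.

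\medskip
\emph{Part (ii), upper bound.} Suppose that $\varphi(\gamma)<v<\ai$. We must show that $\vv(G)\ge v$. We first construct a nearly admissible path, and then correct it.

Take $m$ large, with $v-2/\sqrt m>\varphi(\gamma)$ and $v+6/\sqrt m<\ai$. Choose $Z$ satisfying \eqref{girth} so that, with probability at least $3/4$, no cycle of $H$ has slope $v-2/\sqrt m$ or more. This is possible by part (i). By \eqref{upper}, \eqref{conc} and Lemma \ref{optimizer}, for infinitely many $n$ the marks of $P_n$ sum to at least $(v+4/\sqrt m)n$ with probability at least $3/4$.

On the intersection of these two events, apply Lemma \ref{surgery} to $P_n$. All blocks of the resulting track satisfy $W_b\ge u$. If the track were closed, Lemma \ref{realize} would produce a cycle of $H$ with slope at least $v-2/\sqrt m$. So it is open. Being straight, it is the trace of a path $P$ in $H$, whose first vertex $x$ is within distance 1 of $Y$. Its $k$ blocks are edge-disjoint subpaths of $P$. By \eqref{positive}, the length $n'$ of $P$ satisfies $mk\le n'\le(m+\sqrt m)k$. By \eqref{long}, $k\to\infty$ as $n\to\infty$.

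As in the proof of Proposition \ref{lower}, some value $k$ has conditional probability at least $k^{-2}$. Given $k$, there are at most $2mk$ values of $n'$, and $x$ lies in a fixed finite set. So for large $n$ we can fix $k$, $n'$ and $x$ by conditioning on an event of total probability at least $e^{-k}$. Let $\bP$ be the resulting law. Since $P_n$ is spread, \eqref{trackspread} holds with $\eta=1/m$.

Put $c_e=\Lambda^*(u/m)$ on the edges of each marked block $(b,u)$, and $c_e=0$ on the other edges of $P$. Then
\begin{equation}\label{value}
\sum_e\varphi(c_e)\ge vmk\ge(v-1/\sqrt m)\,n'.
\end{equation}
Let $F$ be an edge set contained in some path of the support, and let $R_0$ be the trace of that path. Every block meeting $F$ belongs to the set $T$ of Lemma \ref{overlap}. By \eqref{pi}, $e^{c(F)}\le e^{\eta_m mk}/\pi(T)$ whenever $F\subset E(P)$. Hence there is $\tau=\tau_m\in(0,1)$, tending to 0 as $m\to\infty$, such that
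\begin{equation}\label{almost}
\bE\big[e^{c(F)};\,F\subset E(P)\big]\le e^{\tau^2n'}\qquad\text{for every finite } F\subset E.
\end{equation}

It remains to remove the factor $e^{\tau^2n'}$. Let $F_0$ maximize
\[
\Phi(F)=\bE\big[e^{(1-\tau)c(F)};\,F\subset E(P)\big],
\]
so that $\Phi(F_0)\ge\Phi(\emptyset)=1$. Let $\bP^*$ have density $e^{(1-\tau)c(F_0)}\mathbf{1}_{\{F_0\subset E(P)\}}/\Phi(F_0)$ with respect to $\bP$. Put $c^*_e=0$ on $F_0$ and $c_e^*=(1-\tau)c_e$ elsewhere. The new pair is admissible, because
\[
\bE^*\big[e^{c^*(F)};\,F\subset E(P)\big]=\Phi(F\cup F_0)/\Phi(F_0)\le1 .
\]
By \eqref{almost}, $\bE^*e^{\tau c(F_0)}\le e^{\tau^2n'}$, and so $\bE^*c(F_0)\le\tau n'$. Concavity of $\varphi$ gives $\bE^*\sum_{e\in F_0}\varphi(c_e)\le n'\varphi(\tau)$, and also $\varphi((1-\tau)c)\ge(1-\tau)\varphi(c)$. With \eqref{value}, this yields
\[
\frac1{n'}\,\bE^*\sum_e\varphi(c_e^*)\ge(1-\tau)\big(v-1/\sqrt m-\varphi(\tau)\big).
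\]
Here $n'$ can be arbitrarily large, while $x$ ranges over a finite set. So the right side is at most $\vv(G)$. Letting $m\to\infty$ proves (ii).

\medskip
\emph{Part (iii).} For the upper bound, fix $\rho>1$ and $y>\varphi(\rh(\cT))$. Consider the paths of length $n$ from $o$ that extend to length $\lfloor\rho n\rfloor$. By \eqref{ld} and the Borel--Cantelli lemma, for large $n$ they all have slope at most $y$. A path of length $n'$ from $o$ begins with such a path, with $n=\lfloor n'/\rho\rfloor$. Its slope is therefore at most $y+1-1/\rho+o(1)$. Let $\rho\downarrow1$, and use part (i) and Lemma \ref{limsup}.

For the lower bound, it suffices to show that $\ai\ge\varphi(c)$ when $\gamma<c<\log\br(\cT)$. There are a constant $B\ge1$ and a random infinite path $P$ from $o$ that begins with any given path $Q$ with probability at most $Be^{-c|Q|}$. Also $B'=\exp(\sum_Ce^{-c|C|})$ is finite.

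Suppose that $P$ contains a nonempty finite edge set $F$. Stop $P$ just after its last edge in $F$. This gives a path $Q$ from $o$ to an endpoint $x$ of an edge of $F$, and
\[
\partial(E(Q)\setminus F)=\{o,x\}\,\triangle\,\partial F .
\]
Summing over $x$ and applying Lemma \ref{ising}, we get
\[
\bP(F\subset E(P))\le2|F|\,BB'\,e^{-c|F|}.
\]
Truncate $P$ at length $n$, and give all pieces the mark $\lfloor m\varphi(c)\rfloor$. By \eqref{pi}, the result is $\eta$-spread with $\eta=\eta_m+m^{-1}\log(2mBB')$. Apply Proposition \ref{lower}(ii) and let $m\to\infty$.
\end{proof}

\begin{example}
(Minimum degree) Let $H$ be a finite graph with girth $g$ and minimum degree at least $d+1\ge3$. Run a non-backtracking random walk until it first closes a cycle. To close a given cycle $C$, the walk must go around $C$ immediately after first meeting it. This has probability at most $2d^{-|C|}$. Hence $\sum_Cd^{-|C|}\ge1/2$, and so $c(H)\ge\log d-(\log2)/g$.

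By Theorem \ref{finite}, $\alpha(H)\ge\varphi(\log d)-o(1)$ in probability as $g\to\infty$. The bound $\varphi(\log d)$ is the activity of the $d$-ary tree. With uniform colors, $\varphi(\log3)=1$. So the activity tends to 1 on all finite graphs with minimum degree at least 4 and diverging girth. $\blacktriangle$
\end{example}

\begin{example}\label{bottleneck}
(Bottlenecks) The path term $\vv(G)$ cannot be replaced by the activity of the independently colored tree $\cT$. Fix a small $c>0$ with $\varphi(c)<1/2$ and $2\varphi(c/2)>\varphi(c)$; this is possible because $\varphi(c)$ is of order $\sqrt c$ near 0.

For each $j\ge2$, attach three parts in series to the $j$th vertex of a ray. The first is a chain of $j$ bundles, each made of $\lceil e^{cj}\rceil$ internally disjoint paths of length $j$ with common ends. The second is one path of length $j^2$. The third consists of $\lceil e^{\Lambda^*(1)j^2}\rceil$ paths of length $j^2$ that share only their first vertex.

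Here $\gamma=c$. A uniform path through the three parts, with weights $c$, $0$ and $\Lambda^*(1)$, is admissible. Together with a union bound on each bundle and on the single paths, this gives $\ai=(1+\varphi(c))/3$. In $\cT$, paths that have separated never meet again, so the weights $c/2$, $c/2$ and $\Lambda^*(1)$ are admissible. Thus $\alpha(\cT)\ge(1+2\varphi(c/2))/3>\ai$. $\blacktriangle$
\end{example}

\section{Concluding remarks and open problems}

\subsection{The law of the activity}

Our formula for $\ai$ is variational in general, and is in closed form under the conditions of Theorem \ref{sparse}(iii). Above $\ai$, the activity is the slope of an exceptional cycle, and its law depends on how the cycles in a finite part of $G$ overlap. Recoloring a finite set destroys these exceptional cycles, but may create new ones.

\begin{question}
Is $\ai$ the smallest point in the support of the law of $\alpha$ on every locally finite graph? When is it an atom?
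\end{question}

\subsection{More colors}

The arguments above use three colors mainly through Lemma \ref{key}, which turns the dynamics into a static optimization problem. With four or more colors, wave-emitting cycles can be created during the evolution. We do not know whether counting cycles still determines the activity on graphs of large girth.

\end{document}
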